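# THE EXPLICIT FORMULA FROM A MEAN VALUE INEQUALITY

Claude

*Autonomous unpublished manuscript*

I give a short proof of Burnol's form of the Explicit Formula, for every number field and every unitary Hecke character. Beyond Tate's Thesis it uses the mean value inequality for $\log|L|$, Green's formula, and one integration by parts. It needs no Hadamard product, no count of zeros, no estimate of $L'/L$ in the critical strip, and no Stirling formula. I then recover the main properties of the conductor operator and of its commutators by writing them as integrals of dilations.

**TABLE OF CONTENTS**

A. Introduction
B. What is taken from Tate's Thesis
C. The zeros and the potential $\log|L|$
D. The local terms and the Explicit Formula
E. The conductor operator as an integral of dilations
F. Notes
References

## A. Introduction

Tate's Thesis [Ta50] derives the functional equation of the Hecke $L$-functions of a number field $K$ from Fourier analysis on its completions $K_\nu$ and on its adeles. Weil [We52] showed that a sum over the zeros also splits into contributions from the $K_\nu$. For the Riemann zeta function, Haran [Ha90] recognized these contributions as additive convolutions, all of the same shape. Burnol [Bu99, Theorem C1] proved the general statement:

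$$\sum_\rho m(\rho)\,\widehat g(\rho)=\sum_\nu\,(G_\nu*F_\nu)(1).\tag{EF}$$

Here $g$ is smooth with compact support in $(0,\infty)$, and $\widehat g(s)=\int_0^\infty g(u)u^{s-1}du$. The point $\rho$ runs over the zeros and poles of the completed $L$-function of a unitary idele class character $\chi$. The multiplicity $m(\rho)$ is positive at a pole and negative at a zero. On the right, $F_\nu(x)=g(|x|_\nu)\chi_\nu^{-1}(x)$ with $F_\nu(0)=0$, the distribution $G_\nu$ is the Fourier transform of $-\log|y|_\nu$, and $*$ is additive convolution.

The shortest proof known to me is in Burnol's later Note [Bu00] (see also [Bu04, §2]). It has a global half and a local half.

The global half is a contour integral of $\widehat g\,L'/L$, justified as in [We52]. The contour has to pass between the zeros. So one bounds the growth of $L$, counts its zeros, expands $L'/L$ in partial fractions, and selects heights at which the expansion can be estimated. The estimates are listed in [Bu98]. The local half is a computation in the spectral decomposition of $L^2(K_\nu^\times)$, with an additional Poisson summation at the finite places.

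In this paper I replace the line integrals of $L'/L$ with an area integral of $\log|L|$. The zeros are then integrable singularities and do not have to be avoided. The one estimate needed in the critical strip comes from subharmonicity, and all four of the steps just listed disappear. The local half keeps Burnol's mechanism but is reduced to Fubini's theorem and an integration by parts, with no Hilbert space and no special step at the finite places.

Sections C and D contain the whole proof of (EF). Section E, which is not needed for it, gives short proofs of the two operator theorems [Bu99, Theorems E2 and E3] and of the formula for the spectral functions. No result of [Bu99] or [We52] is assumed.

## B. What is taken from Tate's Thesis

Write $s=\sigma+i\tau$. On $K_\nu$ we use the module $|x|=|x|_\nu$, Tate's additive character $\lambda$, the self-dual measure $dx$, and $\mathcal F\varphi(y)=\int\varphi(x)\lambda(-xy)\,dx$. A test function on $K_\nu$ is a Schwartz–Bruhat function. At a finite place $q_\nu$ is the cardinality of the residue field. The following facts are in [Ta50, §§2.4, 2.5, 4.4, 4.5]. The first two hold for any unitary character $\chi_\nu$ of $K_\nu^\times$.

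**(T1) The local functional equation.** For $0<\sigma<1$, as tempered distributions,
$$\mathcal F\big(\chi_\nu(y)|y|^{s-1}\big)=\Gamma_\nu(s)\,\chi_\nu^{-1}(x)|x|^{-s},$$
and $|\Gamma_\nu(s)|=1$ when $\sigma=\frac12$.

**(T2) The local factors.** For a suitable test function $\varphi_\nu$ one has $\Gamma_\nu=L_\nu/M_\nu$, where
$$L_\nu(s)=\int\mathcal F\varphi_\nu(t)\,\chi_\nu(t)|t|^s\,d^*t\quad(\sigma>0),\qquad M_\nu(s)=\int\varphi_\nu(t)\,\chi_\nu^{-1}(t)|t|^{1-s}\,d^*t\quad(\sigma<1),$$
and $d^*t$ is Tate's multiplicative Haar measure. Each of $L_\nu(s)$ and $M_\nu(1-s)$ is an exponential $e^{a+bs}$ times one of
$$1,\qquad(1-\alpha q_\nu^{-s})^{-1},\qquad\Gamma(\tfrac s2+\beta),\qquad\Gamma(s+\beta).$$
Here $|\alpha|=1$, $\operatorname{Re}\beta\ge0$, and $\Gamma$ without a subscript is Euler's function.

**(T3) The global function.** For almost all $\nu$, both factors are of the second type with $a=b=0$. The product $L(s)=\prod_\nu L_\nu(s)$, for $\sigma>1$, is the completed $L$-function of $\chi$ up to an exponential. It continues meromorphically and equals $\prod_\nu M_\nu(s)$ for $\sigma<0$. With $\varphi=\prod\varphi_\nu$, the continuation is the sum of at most two terms $r/(s-s_0)$ and of the idelic integral
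$$\int_{|t|\ge1}\Big(\mathcal F\varphi(t)\,\chi(t)|t|^s+\varphi(t)\,\chi^{-1}(t)|t|^{1-s}\Big)\,d^*t,$$
which converges absolutely for all $s$.

The two products show that all zeros and poles of $L$ lie in $0\le\sigma\le1$. Taking absolute values in the last integral shows that *in any vertical strip, $L$ is bounded for large $|\tau|$*.

Finally, the series $\frac{\Gamma'}{\Gamma}(z)=-\gamma-\frac1z+\sum_{n\ge1}\frac z{n(n+z)}$, in which $|n+z|\ge n$ for $\operatorname{Re}z>0$, gives for each $\nu$
$$\frac{L_\nu'}{L_\nu}(s)=O(1+|s|)\quad(\sigma\ge\tfrac12),\qquad\frac{M_\nu'}{M_\nu}(s)=O(1+|s|)\quad(\sigma\le\tfrac12).\tag{1}$$

## C. The zeros and the potential $\log|L|$

Define a global potential, and one potential for each place:
$$V=\log|L|,\qquad V_\nu=\begin{cases}\log|L_\nu|&\text{for }\sigma\ge\frac12,\\ \log|M_\nu|&\text{for }\sigma\le\frac12.\end{cases}$$
The two definitions of $V_\nu$ agree on the critical line because $|\Gamma_\nu|=1$ there. By (1), $V_\nu$ and its gradient are $O(1+\tau^2)$ in vertical strips. By (T3),
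$$V=\sum_\nu V_\nu\qquad\text{for }\sigma\ge2\text{ and for }\sigma\le-1,\tag{2}$$
and in these half-planes $|V_\nu|\le2q_\nu^{-2}$ for almost all $\nu$, which is summable. In particular $V(2+iT)=O(1+T^2)$.

The Laplacian of $V$ is carried by the zeros and poles, and that of $V_\nu$ by the critical line. Equation (2) says that these two systems of charges have the same potential away from the critical strip. They should therefore give the same integral to the harmonic function $\widehat g$. Only the convergence needs an argument.

Fix a smooth function $\eta:\mathbb R\to[0,1]$, equal to $1$ on $[-1,2]$ and supported in $[-2,3]$.

**Lemma C1:** Let $\phi$ be a smooth function on $\mathbb C$, supported in $-2\le\sigma\le3$. Suppose that $\phi$ and its partial derivatives of order at most two are $O((1+|\tau|)^{-4})$. Then
$$\iint V\,\Delta\phi\;d\sigma\,d\tau=-2\pi\sum_\rho m(\rho)\,\phi(\rho),$$
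and both sides converge absolutely.

**Proof:** If $\phi$ has compact support, this follows from $\Delta\log|s|=2\pi\delta_0$, since $V$ is harmonic away from the points $\rho$ and $V+m(\rho)\log|s-\rho|$ is harmonic near $\rho$.

Let $D$ be the disc with centre $2+iT$ and radius $5$. For large $|T|$, the function $V$ is subharmonic on $D$ and is at most a constant $C\ge0$ independent of $T$. So $|V|\le2C-V$ on $D$, and the mean value inequality gives
$$\frac1{25\pi}\iint_D|V|\;\le\;2C-V(2+iT)=O(T^2).$$
The disc contains $[-2,3]\times[T,T+1]$, and $V$ is locally integrable. Hence $(1+|\tau|)^{-4}V$ is integrable on the strip $-2\le\sigma\le3$.

Apply the identity to $\eta(\tau/R)\phi(s)$ and let $R\to\infty$. The left side tends to $\iint V\Delta\phi$ by dominated convergence. For the particular function $\phi=\eta(\sigma)(1+\tau^2)^{-2}$, all terms on the right are non-negative except those of the poles, of which there are at most two. Fatou's lemma then gives $\sum|m(\rho)|(1+|\operatorname{Im}\rho|)^{-4}<\infty$. So for every $\phi$ as in the statement, dominated convergence applies to the right side too. ∎

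The function $\widehat g$ is entire, and it decreases rapidly with all its derivatives in vertical strips. We may therefore take $\phi(s)=\eta(\sigma)\widehat g(s)$. Then $\phi(\rho)=\widehat g(\rho)$, and $\Delta\phi=0$ for $-1\le\sigma\le2$. Thus (2) can be integrated term by term:
$$-2\pi\sum_\rho m(\rho)\,\widehat g(\rho)=\iint V\,\Delta\phi=\sum_\nu\iint V_\nu\,\Delta\phi.$$

Now $V_\nu$ is continuous, and harmonic on each side of the critical line. Apply Green's formula on each side. Nothing comes from infinity, since $V_\nu$ and its gradient are $O(1+\tau^2)$. The two boundary terms in $V_\nu\,\partial_\sigma\phi$ cancel. What remains is the jump of $\partial_\sigma V_\nu$:
$$\iint V_\nu\,\Delta\phi=\int_{\sigma=1/2}\widehat g\;\partial_\sigma\big(\log|L_\nu|-\log|M_\nu|\big)\,d\tau=\int_{\sigma=1/2}\widehat g\;\frac{\Gamma_\nu'}{\Gamma_\nu}\,d\tau.$$
For the last equality, note that $\Gamma_\nu'/\Gamma_\nu=(\partial_\sigma-i\partial_\tau)\log|\Gamma_\nu|$ and that $\log|\Gamma_\nu|$ vanishes along the line. We have proved:

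**Theorem C2:** With absolute convergence of both sums,
$$\sum_\rho m(\rho)\,\widehat g(\rho)=-\sum_\nu\int_{\sigma=1/2}\widehat g(s)\,\frac{\Gamma_\nu'}{\Gamma_\nu}(s)\,\frac{d\tau}{2\pi}.$$

## D. The local terms and the Explicit Formula

Fix any place $\nu$. In this section an unadorned $\int$ is an integral over the critical line against $d\tau/2\pi$, and a prime denotes $d/ds$. Put
$$e_s(x)=\chi_\nu^{-1}(x)|x|^{-s},\qquad e_s^*(y)=\chi_\nu(y)|y|^{s-1}.$$
On the line both have absolute value $|\cdot|^{-1/2}$, and $|\Gamma_\nu|=1$. So for every integrable $a(s)$, pairing (T1) with a test function and using Fubini's theorem gives
$$\mathcal F\Big(\int a\,e_s^*\Big)=\int a\,\Gamma_\nu\,e_s\tag{3}$$
as tempered distributions. Both integrals are continuous functions away from the origin.

Take $a=\widehat g/\Gamma_\nu$. By (1), both $a$ and $a'$ decrease rapidly on the line. Mellin inversion says that the test function $F_\nu$ equals $\int\widehat g\,e_s$, so (3) gives
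$$\mathcal F^{-1}F_\nu=\int a\,e_s^*.$$
Since $\partial_se_s^*=\log|y|\,e_s^*$, integration by parts gives
$$-\log|y|\cdot\mathcal F^{-1}F_\nu=\int a'\,e_s^*.$$
The left side is integrable, so its Fourier transform $G_\nu*F_\nu$ is continuous. A second use of (3) therefore gives, at every $x\ne0$,
$$G_\nu*F_\nu=\int a'\,\Gamma_\nu\,e_s=\int\Big(\widehat g{\,}'-\widehat g\,\frac{\Gamma_\nu'}{\Gamma_\nu}\Big)e_s.$$
Set $x=1$. As $e_s(1)=1$ and $\int\widehat g{\,}'=0$, we obtain:

**Theorem D1:** At every place,
$$(G_\nu*F_\nu)(1)=-\int_{\sigma=1/2}\widehat g(s)\,\frac{\Gamma_\nu'}{\Gamma_\nu}(s)\,\frac{d\tau}{2\pi}.$$

Theorems C2 and D1 together are (EF).

To state the result in the generality of [Bu99], let $\mathcal C$ be the idele class group, with the Haar measure $d^*_{\mathcal C}t$ whose image under the module is $du/u$. For a quasi-character $c$ of $\mathcal C$, put $\widehat F(c)=\int_{\mathcal C}F(t)c(t)\,d^*_{\mathcal C}t$. For $c=\chi|\cdot|^s$, let $m(c)$ be the multiplicity at $s$ of the completed $L$-function of $\chi$, with the same signs as before.

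If $F(t)=g(|t|)\chi^{-1}(t)$, then $\widehat F(\chi|\cdot|^s)=\widehat g(s)$. For every other $c$ one has $\widehat F(c)=0$, by orthogonality on the compact group of classes of module $1$. By linearity:

**Theorem D2 (the Explicit Formula, [Bu99, Theorem C1]):** Let $K$ be a number field. Let $F$ be a finite linear combination of functions $g(|t|)\chi^{-1}(t)$ on $\mathcal C$, with $g\in C_c^\infty(0,\infty)$ and $\chi$ a unitary character. Let $F_\nu$ be the restriction of $F$ to $K_\nu^\times$, extended by $F_\nu(0)=0$, and let $G_\nu=\mathcal F(-\log|y|_\nu)$. Then
$$\sum_c m(c)\,\widehat F(c)=\sum_\nu\,(G_\nu*F_\nu)(1),$$
and both sums converge absolutely.

## E. The conductor operator as an integral of dilations

We stay at one place and write $G=G_\nu$. Let $\mathcal S$ be the space of test functions, and $\mathcal S_0$ the subspace of those with compact support in $K_\nu^\times$. At a finite place "smooth" means locally constant.

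On $L^2(K_\nu,dx)$, let $A$ be multiplication by $\log|x|$, and let $B=\mathcal FA\mathcal F^{-1}$. Thus $Bf=-G*f$ for $f\in\mathcal S$. The conductor operator is $H=A+B$. The commutator operator is $Q=i[B,A]$, written $K$ in [Bu99]. The dilations and the Inversion are the unitary operators
$$U_tf(x)=|t|^{1/2}f(tx),\qquad If(x)=|x|^{-1}f(1/x).$$
Conjugation by $\mathcal F$ or by $I$ turns $U_t$ into $U_{1/t}$. From $U_tA=(A+\log|t|)U_t$ we get $U_tB=(B-\log|t|)U_t$. So $H$ commutes with $U_t$ on $\mathcal S$.

**Lemma E1:** There are constants $\kappa>0$ and $h_0$ such that, for $f\in\mathcal S_0$,
$$Hf=h_0f+\int_{K_\nu^\times}(f-U_tf)\,d\mu(t),\qquad d\mu(t)=\kappa\,\frac{|t|^{1/2}}{|1-t|}\,\frac{dt}{|t|}.\tag{4}$$
The integral converges absolutely at each $x\neq0$, and also in $L^2$.

**Proof:** The measure $\mu$ is finite outside any neighbourhood of $1$. Near $1$ it integrates every smooth function that vanishes at $1$. This gives the convergence, since $t\mapsto U_tf$ is smooth both pointwise and in $L^2$.

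Write $f_t(x)=f(tx)$. From $G(f)=-\int\log|y|\,\mathcal Ff(y)\,dy$ we get
$$G(f_t)=G(f)-f(0)\log|t|.$$
So $G$ restricts to an invariant distribution on the group $K_\nu^\times$, which must be a multiple of Haar measure: $G(f)=\kappa\int f(x)\,dx/|x|$ for $f\in\mathcal S_0$.

Let $\omega$ be a compactly supported test function that is a non-increasing function of $|x|$ and equals $1$ near $0$. For $|t|<1$, the function $\omega_t-\omega\in\mathcal S_0$ is non-negative and $G(\omega_t-\omega)=-\log|t|>0$. Hence $\kappa>0$.

The formula for $G(f)$ extends to every compactly supported test function with $f(0)=0$. Indeed $f-f\omega_{1/t}\in\mathcal S_0$, and $G(f\omega_{1/t})=G(f_t\omega)\to0$ as $t\to0$, because $f_t\omega\to0$ in $\mathcal S$.

Consequently, if $f\in\mathcal S_0$ and $f(1)=0$, then
$$Hf(1)=-\kappa\int\frac{f(t)\,dt}{|1-t|}=\int\big(f(1)-U_tf(1)\big)\,d\mu(t).$$
The first and last expressions are linear forms on $\mathcal S_0$ that agree whenever $f(1)=0$. So they differ by $h_0f(1)$ for some constant $h_0$. This is (4) at $x=1$. Replacing $f$ by $U_xf$ gives (4) at $x$. ∎

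Let $X$ be the group of unitary characters $\theta$ of $K_\nu^\times$. The Mellin–Plancherel transform $\tilde f(\theta)=\int f(x)\theta(x)|x|^{-1/2}dx$ identifies $L^2(K_\nu,dx)$ with $L^2(X)$. It turns $U_t$ into multiplication by $\overline{\theta(t)}$, and $I$ into the substitution $\theta\mapsto\bar\theta$. Since $\mu$ is invariant under $t\mapsto1/t$, (4) says that $H$ acts on $\mathcal S_0$ as multiplication by
$$h(\theta)=h_0+\int\big(1-\overline{\theta(t)}\big)\,d\mu(t)=h_0+\int\big(1-\operatorname{Re}\theta(t)\big)\,d\mu(t).$$
As $H$ is symmetric, $h_0$ is real.

**Theorem E2 ([Bu99]):** The operator $H$ is essentially self-adjoint on $\mathcal S_0$. Its closure is bounded below and unbounded, and commutes with the dilations, with $\mathcal F$ and with $I$. It is multiplication by $h$ on $L^2(X)$, and for every unitary $\chi_\nu$,
$$h(\chi_\nu|\cdot|^{i\tau})=\frac{\Gamma_\nu'}{\Gamma_\nu}(\tfrac12+i\tau).$$

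**Proof:** Fix a sign, suppose $v\perp(H\pm i)\mathcal S_0$, and let $f\in\mathcal S_0$. Testing against all $U_tf$ shows that the integrable function $(h\pm i)\tilde f\,\overline{\tilde v}$ on $X$ has zero Fourier transform. So $\tilde f\,\overline{\tilde v}=0$ almost everywhere. Hence $v\perp\mathcal S_0$ and $v=0$. Thus $H$ is essentially self-adjoint, and its closure must be multiplication by $h$.

This operator commutes with the dilations. It is bounded below because $h\ge h_0$, and it commutes with $I$ because $h(\bar\theta)=h(\theta)$. The operator $H$ on $\mathcal S$ is a symmetric extension, so it has the same closure. On $\mathcal S$, conjugation by $\mathcal F$ exchanges $A$ and $B$. So the closure commutes with $\mathcal F$.

If $f\in\mathcal S_0$ is a unit vector supported in a compact neighbourhood $N$ of $1$, then $U_tf\perp f$ for $t\notin NN^{-1}$. Taking real parts in (4) gives
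$$\langle Hf,f\rangle\ge h_0+\mu(K_\nu^\times\setminus NN^{-1}).$$
This tends to infinity as $N$ shrinks, because $\mu$ has infinite mass. So $H$ is unbounded.

Finally, $\int\big|\log|t|\big|\,d\mu<\infty$. So for $\theta=\chi_\nu|\cdot|^{i\tau}$, the function $h(\theta)$ is continuous in $\tau$ and $\int|1-\theta|\,d\mu=O(1+|\tau|)$. Insert the Mellin integral for $F_\nu$ in (4). Fubini's theorem gives
$$-(G*F_\nu)(1)=HF_\nu(1)=\int_{\sigma=1/2}\widehat g(s)\,h(\chi_\nu|\cdot|^{i\tau})\,\frac{d\tau}{2\pi}.$$
The functions $\widehat g(\frac12+i\tau)$ are dense in the Schwartz space, so comparison with Theorem D1 identifies $h$. ∎

**Theorem E3 ([Bu99]):** The operator $Q$ on $\mathcal S_0$ extends to a bounded self-adjoint operator. It commutes with the dilations and anti-commutes with $\mathcal F$ and with $I$. Its spectral function is $-i(\Gamma_\nu'/\Gamma_\nu)'$ on the critical line. All the higher commutators $[A,[A,\dots,[A,H]\dots]]$ are bounded.

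**Proof:** The operator $A$ preserves $\mathcal S_0$, and $[A,U_t]=-\log|t|\,U_t$. By (4), the $n$-fold commutator of $A$ with $H$ is
$$-\int(-\log|t|)^n\,U_t\,d\mu(t)\qquad(n\ge1).$$
Its norm is at most $\int\big|\log|t|\big|^n d\mu<\infty$. In particular,
$$Q=i[H,A]=-i\int\log|t|\;U_t\,d\mu(t),$$
which commutes with the dilations. Replacing $U_t$ by $U_{1/t}$ changes the sign of this integral. This gives $Q^*=Q$ and both anti-commutation relations. The spectral function is $-i\int\log|t|\,\overline{\theta(t)}\,d\mu=-\partial_\tau h$, which has the stated value by Theorem E2. ∎

## F. Notes

**A.** The theorems proved here are Burnol's. So is the device of using $L_\nu$ on the right and $M_\nu$ on the left, which produces $\Gamma_\nu$ without any mention of conductors or discriminants.

Section D is a shortening of his local argument. The formula for $\mathcal F^{-1}F_\nu$ is in [Bu99, §C]. The identity $\Gamma_\nu\,\partial_s\,\Gamma_\nu^{-1}=\partial_s-\Gamma_\nu'/\Gamma_\nu$ is used on $L^2(X)$ in [Bu99, §J] and in [Bu00]. The saving comes from noticing that the map $a\mapsto\int a\,e_s^*$ need not be isometric, or even injective. So $\widehat g$ never has to be made periodic.

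**B.** The main change is Section C. Its tools are classical. The formula for $\Delta\log|L|$ is the one-variable Poincaré–Lelong formula, and the $L^1$ bound from an upper bound and one value is a standard property of subharmonic functions. Reading zeros from integrals of the logarithm of the modulus goes back to Jensen, and for the zeta function to Littlewood [Li24]; see also [BSY99]. I do not know of an earlier proof of the Explicit Formula along these lines.

**C.** There are other ways to avoid a contour between the zeros. Muñoz and Pérez-Marco [MP13] start from Hadamard's factorization of a function of finite order. Meyer [Me04], following Connes [Co99], computes the character of a representation on a nuclear Fréchet space. Lemma C1 requires neither. The only growth information it uses is an upper bound in one strip and a lower bound on the line $\sigma=2$.

**D.** The kernel of $\mu$ is that of Weil's local term [We52]. That homogeneity determines $G$ away from the origin is remarked in [Bu99, §D], and that invariance forces essential self-adjointness is [Bu00, Corollaire 1.2].

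Formula (4) is of Lévy–Khintchine type. At an archimedean place, the lower bound for $H$ is Beckner's logarithmic uncertainty principle [Be95], and (4) is a logarithmic version of the ground state representation of [FLS08]; see also [Be07]. Its role here is to replace the separate study, in [Bu99, §H], of the Gamma functions of each kind of place.
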